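# All Solutions of the Comma Overlap Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The comma overlap equations are solved for any number $N$ of open strings, with no assumption on the form or the growth of the vertex. The coordinate and momentum overlaps have exactly one solution, Witten's vertex. The fermionic ghost overlaps have $2^N$ independent solutions, and Witten's ghost vertex is among them only for $N=2,3$. For $N\ge3$ the whole system has a BRST invariant solution only if $N=3$ and $D=26$, and that solution is Witten's cubic vertex.

PACS: 11.10.-z, 11.25.Sq

## 1 Introduction

The comma theory [1] describes an open string by its two halves,
$$\chi^L(\sigma)=X(\sigma),\qquad \chi^R(\sigma)=X(\pi-\sigma),\qquad 0\le\sigma<\pi/2 .$$
An interaction identifies each Fourier mode of the left half of one string with the same mode of the right half of its neighbour. A half-string mode is an infinite series in the full-string oscillators. The comparison with Witten's theory [2] therefore leads to infinitely many equations, each involving an infinite sum.

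Abdurrahman and Bordes verified that the operator vertices of [3,4] satisfy the coordinate and momentum equations, first for $N=1,2,4$ [5] and then for $N=3$ [6]. The $N$-string Neumann coefficients were computed from half-string matrices in [7]. The closest result on the converse is [8], where the cubic equations are solved with a Gaussian ansatz by inverting an infinite matrix. Products of these matrices need not be associative, so an inverse does not by itself exclude further solutions. Zero modes are in fact known to occur [9]. Fermionic ghosts have been studied for the cubic vertex in [3,10,11].

Here we determine all the solutions. The main step, Theorem 1, shows that for a chiral field of any integer weight the comma equations are equivalent to an explicit family of conservation laws. Each of these is a finite sum on every Fock state. We then obtain:

1. existence, uniqueness and absolute convergence in the orbital sector, for all $N$ and for the mode conventions of both [6] and [8];
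2. the complete solution of the fermionic ghost equations;
3. a restriction on the stress tensor overlaps, valid in any conformal background;
4. a characterization of Witten's cubic vertex as the only BRST invariant solution with $N\ge3$.

The description of vertices by conformal maps and conservation laws is taken from [12,13,14]. The cancellation of the anomaly of Witten's vertex at $D=26$ is due to [3]. What is new is the proof that the mode equations force such a description, the exact midpoint behaviour which they allow, and the resulting classification. The analytic part of the argument is given in two Appendices.

## 2 Comma Vertices

Let $\mathcal H$ be the space of finite linear combinations of $N$-string Fock states. A *vertex* is any linear functional $F$ on $\mathcal H$, that is, an arbitrary formal series in the oscillators. A chiral field of weight $h\in\mathbb Z$ on string $j$ has the expansion
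$$\phi^{(j)}(\sigma)=\sum_m\phi^{(j)}_m e^{-im\sigma},$$
where $\phi^{(j)}_m\psi=0$ for each $\psi\in\mathcal H$ and all large $m$. The index $j$ is taken modulo $N$. We use the doubling trick, so the left half of a string is $|\sigma|<\pi/2$.

Fix a real number $\theta$. The functions $e^{i\lambda\sigma}$ with $\lambda\in\theta+2\mathbb Z$ form a basis on this interval. The choices $\theta=0$ and $\theta=1$ give the usual Neumann and Dirichlet modes at the midpoint. The comma overlap equations are
$$\int_{-\pi/2}^{\pi/2}d\sigma\,e^{i\lambda\sigma}\,F\Big(\big[\phi^{(j)}(\sigma)-(-)^h\phi^{(j-1)}(\pi-\sigma)\big]\psi\Big)=0 \tag{1}$$
for all $j,\lambda,\psi$, integrated term by term. Put $f_{j,m}=F(\phi^{(j)}_{-m}\psi)$ and $S(x)=2\sin(\pi x/2)/x$, with $S(0)=\pi$. Then (1) reads
$$\sum_m\Big[S(\lambda+m)f_{j,m}-(-)^{h+m}S(\lambda-m)f_{j-1,m}\Big]=0. \tag{2}$$
We call $F$ a *solution* if (2) holds in the sense of Abel: after insertion of $e^{-m\epsilon}$ the series converges for all $\epsilon>0$, and its sum tends to zero with $\epsilon$. This includes ordinary convergence.

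Map the disc $|z_j|<1$ of string $j$ into the sphere by [3,12]
$$w=e^{-2\pi ij/N}\Big(\frac{1+iz_j}{1-iz_j}\Big)^{2/N}. \tag{3}$$
The punctures $z_j=0$ go to the roots of $w^N=1$. The midpoint and its mirror image go to $w=0$ and $w=\infty$.

For $\kappa\in\frac12\mathbb Z$ and $\gamma\neq0$, let $\mathcal M_h(\kappa,\gamma)$ be the following space of differentials $R(w)(dw/w)^h$. The function $R$ is rational, with poles only at $0$, $\infty$ and the punctures. Its Laurent expansions obey
$$R=\sum_{k\ge\kappa}A_kw^k\ \text{ at }0,\qquad R=\sum_{k\ge\kappa}B_kw^{-k}\ \text{ at }\infty,\qquad B_\kappa=\gamma A_\kappa\ \text{ if }\kappa\in\mathbb Z. \tag{4}$$
For $\kappa\notin\mathbb Z$ we omit $\gamma$. The differentials regular at $0$ and $\infty$ form $\mathcal M_h(h-\frac12)$. Raising $\kappa$ by $\frac12$ imposes exactly one linear condition, because poles at the punctures allow finitely many $A_k,B_k$ to be prescribed freely.

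Consider $N$-tuples of formal Laurent differentials in the $z_j$. Those of weights $h$ and $1-h$ are paired by the sum of the residues of their product at the punctures. For this pairing
$$\mathcal M_h(\kappa,\gamma)^\perp=\mathcal M_{1-h}(-\kappa,1/\gamma). \tag{5}$$
For $\kappa\notin\mathbb Z$ this is the strong residue theorem, a form of Serre duality. It states that Laurent data come from a section of a line bundle $L$, holomorphic off the punctures, exactly when they are orthogonal to all such sections of $K\otimes L^{-1}$. For $\kappa\in\mathbb Z$, apply it first to $\mathcal M_h(\kappa+\frac12)$. Orthogonality to the one remaining direction says that the residues at $0$ and $\infty$ cancel, which is the relation with $1/\gamma$.

Finally, for a differential $v$ of weight $1-h$ define
$$\phi[v]=\sum_j\mathop{\rm Res}_{z_j=0}\ v\sum_m\phi^{(j)}_mz_j^{-m}\Big(\frac{dz_j}{z_j}\Big)^h .$$
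This is a finite sum on each state, so it is an operator on $\mathcal H$.

**Theorem 1.** *Put $\kappa=N(h-1)/2$ and $\gamma=(-)^{h-1}e^{i\pi\theta}$. The following are equivalent.*

*(a) $F$ solves (2).*

*(b) For each $\psi$, the $N$ series $\sum_mf_{j,m}z_j^m(dz_j/z_j)^h$ are the expansions of one element of $\mathcal M_h(\kappa,\gamma)$.*

*(c) $F\phi[v]=0$ for all $v\in\mathcal M_{1-h}(-\kappa,1/\gamma)$.*

*In that case (2) converges in the ordinary sense. Moreover $f_{j,m}=O(m^{h-1-2k/N})$, where $k$ is the least index with $(A_k,B_k)\ne(0,0)$.*

The equivalence of (b) and (c) is (5). The rest is proved in Appendices A and B. The proof uses no commutation relations, so it applies to any space $\mathcal H$ carrying such fields.

## 3 Solving the Overlap Equations

<u>Coordinate and Momentum Overlaps</u>. We treat one space-time direction, with the conventions of [3]:
$$X=x_0+i\sum_{n\ne0}\frac{\alpha_n}{n}\cos n\sigma,\qquad \pi P=\sum_n\alpha_n\cos n\sigma .$$
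Here $x_0=\frac i2(a_0-a_0^\dagger)$ and $\alpha_0=p_0=a_0+a_0^\dagger$. For $n>0$ we have $\alpha_n=\sqrt n\,a_n$ and $\alpha_{-n}=\sqrt n\,a_n^\dagger$. The operators which must annihilate the vertex are
$$\int_0^{\pi/2}\!d\sigma\cos\lambda\sigma\,\big[\chi^L_j-\chi^R_{j-1}\big],\qquad \int_0^{\pi/2}\!d\sigma\cos\lambda\sigma\,\big[P_j(\sigma)+P_{j-1}(\pi-\sigma)\big], \tag{6}$$
for $\lambda=\theta,\theta+2,\dots$, again in the sense of Abel.

The system of [6] is the case $\theta=0$. The system of [8] has $\theta=1$. There $X(\pi/2)$ is subtracted from $\chi^{L,R}$, and the operators $X_j(\pi/2)-X_{j-1}(\pi/2)$ and $\sum_jp_0^{(j)}$ are added to the list.

**Theorem 2.** *For every $N\ge1$, the solutions of either system are exactly the multiples of Witten's orbital vertex $V_N$. On $V_N$ all the series converge absolutely, with terms $O(m^{-1-2/N})$.*

*Proof.* The current $J=\pi P+X'=\sum\alpha_ne^{-in\sigma}$ has weight one. Call the two operators in (6) $X_\lambda$ and $P_\lambda$. Termwise integration by parts shows that the overlap (1) of $J$ at $\pm\lambda$ is $2\pi P_\lambda\mp2i\lambda X_\lambda$. So each system consists of (1) for $J$ together with a few extra equations. These are the $\lambda=0$ coordinate equations if $\theta=0$, and the midpoint and total momentum equations if $\theta=1$.

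Fix $\psi$. By Theorem 1, the equations for $J$ say that the series $F(J^{(j)}\psi)\,dz_j/z_j$ come from one form $\Omega=R\,dw/w$, with $R(0)=A_0$ finite and $R(\infty)=(-)^\theta A_0$. For $z_j=e^{i\sigma-t}$ put
$$U_j(\sigma,t)=x_0+ip_0t+i\sum_{n\neq0}\frac{\alpha_n}{n}e^{nt}\cos n\sigma, \tag{7}$$
where each operator $O$ stands for the number $F(O^{(j)}\psi)$. The half strips $0\le\sigma\le\pi$, $t>0$ become $N$ sectors of the disc $|w|\le1$. On each of them
$$2i\,dU_j=\Omega+\iota^*\Omega,\qquad \iota(w)=1/\bar w. \tag{8}$$
Hence $U_j-U_{j-1}$ is a constant $\delta_j$ along the common radius of two adjacent sectors.

For $\theta=0$, equation (8) gives $dU_j=A_0\,d\arg w$ plus a form regular at $w=0$. Thus $U_j$ is bounded near $w=0$, and $\sum_j\delta_j=\pm2\pi A_0$. By dominated convergence, the $\lambda=0$ coordinate overlap has Abel sum $\pi\delta_j/2$. For $\theta=1$, the total momentum is $-2A_0$ by the residue theorem. When it vanishes, the midpoint overlap has Abel sum $\delta_j$.

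In both cases the extra equations therefore say that $A_0=0$ and that all $\delta_j=0$. Let $\mathcal U$ be the space of functions $U$ on the disc, with the punctures removed, which obey (8) for some $\Omega\in\mathcal M_1(\frac12)$. We have shown that $F$ is a solution if and only if (7) defines an element of $\mathcal U$ for every $\psi$. Since then $k\ge1$, Theorem 1 gives $F(\alpha_{-m}\psi)=O(m^{-2/N})$. This yields the stated decay of the terms.

Every $U\in\mathcal U$ is harmonic, obeys Neumann conditions, and has expansions of the form (7). These define independent numbers $a_I$ and $a_I^\dagger$, with $I=(j,n)$ and $n\ge0$. Only finitely many $a_I$ are nonzero. We claim that $U\mapsto(a_I)$ is a bijection onto the finite sequences.

If all $a_I$ vanish, then $U_j=ia^\dagger_{j0}(t-\frac12)+\sum_{n\ge1}u_{jn}e^{-nt}\cos n\sigma$. Green's formula on the region $t\le\frac14$ gives
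$$0\le\int|\nabla U|^2=-\frac\pi4\sum_j|a^\dagger_{j0}|^2-\frac\pi2\sum_{j,n}n|u_{jn}|^2e^{-n/2},$$
so $U=0$. Next, the condition $a_{jn}=0$ for $n>M$ means that the poles of $\Omega$ have order at most $M+1$. Such forms span a space of dimension $N(M+1)-1$, and the constant of integration adds one. This equals the number of remaining $a_I$, which proves the claim.

Thus $\mathcal U$ is described by relations $a^\dagger_I=-\sum_{I'}\mathcal V_{II'}a_{I'}$. For $U,\tilde U\in\mathcal U$, Green's formula gives
$$0=\sum_j\int_0^\pi d\sigma\,(U_j\partial_t\tilde U_j-\tilde U_j\partial_tU_j)=-\pi\sum_I(a_I\tilde a^\dagger_I-a^\dagger_I\tilde a_I),$$
so $\mathcal V$ is symmetric. The overlap equations have become
$$F(a_I^\dagger\psi)=-\sum_{I'}\mathcal V_{II'}F(a_{I'}\psi).$$
By induction on the number of oscillators, these determine $F$ from its value on the vacuum. They are solved by $\langle0|\exp(-\frac12a\mathcal Va)$.

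Witten's vertex is defined by the Neumann function of the disc with the maps (3) [3,4,12]. Its function (7) therefore lies in $\mathcal U$, and it is this solution. ∎

For $D$ directions the same linear relations hold for each space-time index, and the exponent acquires $\eta_{\mu\nu}$. If $\mathcal H$ has a further tensor factor, we may fix a state in that factor and apply the theorem. Every solution then has the form $V_N\otimes F'$.

<u>Ghost Overlaps</u>. The ghosts $b$ and $c$ have weights $2$ and $-1$, with $\{b_m,c_n\}=\delta_{m+n,0}$. Hence $\{b[v],c[q]\}$ is the residue pairing of the vector field $v$ with the quadratic differential $q$. We impose (1) on both ghosts, with arbitrary parameters $\theta_b$ and $\theta_c$.

**Theorem 3.** *The solutions of the ghost overlap equations form a space of dimension $2^N$. Witten's ghost vertex belongs to it if and only if $N=2$ or $N=3$.*

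*Proof.* We first recall a standard construction [13]. For $\kappa\in\mathbb Z+\frac12$ there is, up to a factor, exactly one vertex $W_\kappa\neq0$ with
$$W_\kappa\,b[v]=0\quad(v\in\mathcal M_{-1}(-\kappa)),\qquad W_\kappa\,c[q]=0\quad(q\in\mathcal M_2(\kappa)). \tag{9}$$
Indeed, by partial fractions one can choose integers $d_j$ such that $\mathcal M_{-1}(-\kappa)$ is complementary to $\bigoplus_jz_j^{d_j}\mathbb C[[z_j]]\partial_{z_j}$ among the Laurent vector fields. Then $\mathcal M_2(\kappa)$ is complementary to $\bigoplus_jz_j^{-d_j}\mathbb C[[z_j]]dz_j^2$.

The modes in these two complements annihilate a shifted Fock vacuum $\psi_0$, and the other modes generate the Fock space freely from it. Each of those other modes is an operator from (9) plus annihilators of $\psi_0$. The operators in (9) anticommute by (5). By induction on the number of modes, they too generate the Fock space freely from $\psi_0$. So a solution of (9) is fixed by its value on $\psi_0$, and that value is arbitrary.

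In Witten's ghost vertex both ghosts are regular at $w=0,\infty$ [12,14]. It is therefore $W_{3/2}$.

By Theorem 1, the comma equations are $Fb[v]=Fc[q]=0$ for
$$v\in\mathcal K_b=\mathcal M_{-1}(-N/2,1/\gamma_b),\qquad q\in\mathcal K_c=\mathcal M_2(N,1/\gamma_c).$$
By (5), $\mathcal K_b^\perp=\mathcal M_2(N/2,\gamma_b)$ contains $\mathcal K_c$, and $\mathcal K_c^\perp=\mathcal M_{-1}(-N,\gamma_c)$ contains $\mathcal K_b$. Both codimensions equal $N$.

The operators $b[v]$ with $v\in\mathcal K_c^\perp$ and $c[q]$ with $q\in\mathcal K_b^\perp$ anticommute with all the constraints. They make the solution space a module over the Clifford algebra of
$$E=(\mathcal K_c^\perp/\mathcal K_b)\oplus(\mathcal K_b^\perp/\mathcal K_c).$$
The form on $E$ is nondegenerate and $\dim E=2N$. So the module is a direct sum of spinor modules of dimension $2^N$. The number of summands is the dimension of the joint kernel of any maximal isotropic subspace.

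For $\kappa=N-\frac12$, the two spaces in (9) contain $\mathcal K_b$ and $\mathcal K_c$ and are each other's annihilators. They therefore define a maximal isotropic subspace of $E$. Its joint kernel is the line spanned by $W_\kappa$. Hence the solution space has dimension $2^N$.

If a nonzero vertex is annihilated by $b[v]$ and $c[q]$, then $v$ and $q$ are orthogonal. So $W_{3/2}$ is a solution exactly when $\mathcal K_b\subset\mathcal M_{-1}(-\frac32)$ and $\mathcal K_c\subset\mathcal M_2(\frac32)$. This means $N/2\le\frac32\le N$. ∎

For $N=3$ the eight solutions are explicit. They are $W_{3/2}$ times products of three operators $b[v_i]$, where the $v_i$ form a basis of $\mathcal M_{-1}(-3,\gamma_c)/\mathcal M_{-1}(-\frac32)$.

<u>Stress Tensor Overlaps</u>. Now let $\mathcal H$ be a tensor product of $N$ Virasoro modules of central charge $\mathsf c$, in which each state is annihilated by $L_m$ for large $m$. We impose (1) on $\sum L_me^{-im\sigma}$ with $h=2$. A common shift of the $L_0^{(j)}$ cancels in (1).

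**Theorem 4.** *Let $N\ge3$ and let $F\ne0$ be a solution. Then $\mathsf c=0$. For $N=3$ the equations are the Virasoro conservation laws of Witten's vertex: $FL[v]=0$ for all vector fields $v$ regular off the punctures. For $N\ge4$ they force $FL^{(j)}_m=0$ for all $j$ and $m$.*

*Proof.* By Theorem 1 the equations are $FL[v]=0$ for $v\in\mathcal K=\mathcal M_{-1}(-N/2,1/\gamma)$. This space contains the Lie algebra $\mathfrak g=\mathcal M_{-1}(-\frac32)$ of vector fields regular off the punctures. It equals $\mathfrak g$ for $N=3$.

The Schwarzian derivative of (3) is
$$\Theta=\{w,z_j\}\,dz_j^2=\frac{N^2-4}{8}\Big(\frac{dw}{w}\Big)^2 .$$
Write $[u,v]=v\partial u-u\partial v$. The expression $\partial_w^3u$ transforms into $u'''+2\Theta u'+\Theta'u$ in the coordinate $z_j$. The Virasoro algebra therefore takes the form
$$[L[u],L[v]]=L[[u,v]]+\frac{\mathsf c}{12}\sum_j\mathop{\rm Res}_{z_j=0}\big(v\,\partial_w^3u\,dw-\Theta\,[u,v]\big). \tag{10}$$
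Put $\rho=(1-w^N)^{-1}$ and take $u=\rho\,\partial_w$, $v=w^2\rho\,\partial_w$. Then $[u,v]=-2w\rho^2\partial_w$, and all three fields lie in $\mathfrak g$. Apart from the punctures, the only residue in (10) is that of $\Theta[u,v]$ at $w=0$. The central term is thus $-\mathsf c(N^2-4)/48$. Applying $F$ to (10) gives $\mathsf c=0$.

The vector fields with $FL[v]=0$ now form a Lie algebra. For $N\ge4$, the space $\mathcal K$ contains a field with simple poles at $0$ and $\infty$. Its bracket with $w\rho\,\partial_w$ has a simple pole at $0$ and is regular at $\infty$. Each further bracket with $\rho\,\partial_w$ raises the order of that pole by one.

So $FL[v]=0$ for every rational $v$ with poles only at $0$ and the punctures. Such fields reproduce any Laurent data at the punctures to any finite order. Since $L[v]\psi$ depends on finitely many Laurent coefficients, $F(L^{(j)}_m\psi)=0$. ∎

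<u>BRST Invariance</u>. Take $D\ge1$ coordinates together with the ghosts. Let $Q$ be the sum of the $N$ BRST charges.

**Theorem 5.** *Let $N\ge3$. A vertex $F\neq0$ which solves the coordinate, momentum and ghost overlaps and obeys $FQ=0$ exists if and only if $N=3$ and $D=26$. It is then a multiple of Witten's vertex $V_3\otimes W_{3/2}$.*

*Proof.* For any $D$ we have $\{Q,b[v]\}=L[v]$, where the total Virasoro algebra has central charge $D-26$. By Theorem 1(c), the overlaps of $b$ then imply those of the stress tensor. Theorem 4 gives $D=26$.

By Theorem 2, $F=V_N\otimes F'$. Fix one spatial component of the current. Its one-point forms $\Omega$ are regular at $0$ and $\infty$, so
$$FJ[g]=0\qquad\text{for }g\in\mathcal O=\mathcal M_0(-\tfrac12).$$

Suppose $N\ge4$. By Theorem 4, $FL[u]=0$ for all Laurent data $u$. Since $[L[u],J[g]]=-J[u\,\partial g]$, a nonconstant $g\in\mathcal O$ gives $F\alpha_m^{(j)}=0$ for all $m$. Then $[\alpha_1,\alpha_{-1}]=1$ gives $F=0$, a contradiction.

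Let $N=3$. The charge $Q$ depends on $J$ only through $\frac12\oint cJJ$, so
$$[J[f],[J[g],Q]]=c[df\,dg].$$
Hence $Fc[df\,dg]=0$ for all $f,g\in\mathcal O$. Take $g=(w-1)^{-1}$. Its differential has no zeros, so every $q\in\mathcal M_2(\frac32)$ equals $f(dg)^2$ for some $f\in\mathcal O$. The identity
$$2f(dg)^2=2\,d(fg)\,dg-df\,d(g^2)$$
now gives $Fc[q]=0$. Together with the overlaps of $b$, these are the conditions (9) for $\kappa=\frac32$. So $F'$ is a multiple of $W_{3/2}$.

Conversely, $V_3\otimes W_{3/2}$ solves all the overlaps by Theorems 2 and 3. It is BRST invariant for $D=26$ [3,12]. ∎

## 4 Conclusions

In the orbital sector the comma equations are equivalent to the definition of Witten's vertex, for every $N$. The result of [6] is the existence half of this statement for $N=3$. In the fermionic ghost sector the equations alone do not fix the vertex. For three strings they leave eight independent solutions, and BRST invariance selects Witten's.

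The failure for $N\ge4$ comes from the midpoint alone. In Witten's vertex a field of weight $h$ behaves like $|\sigma-\pi/2|^{h(2/N-1)}$. For $h=2$ this is integrable only if $N\le3$. The higher vertices are still glued correctly along the open half strings, but the modes (1) detect the singularity, whatever the value of $\theta$.

All our statements concern vertices on the full-string Fock space, which is the setting of [6]. We make no claim of unitary equivalence between that space and the Fock space of the comma oscillators.

## Appendix A

Throughout this Appendix we assume (2) for a fixed $\psi$.

<u>Continuation Across a Half String</u>. Fix $j$. Write $f_m=f_{j,m}$ and $g_m=(-)^{h+m}f_{j-1,m}$. Both vanish for $m<-M$, for some $M$. For $\xi=\sigma+it$ define, formally at first,
$$\Phi(\xi)=\sum_mf_me^{im\xi}\quad(t>0),\qquad \Phi(\xi)=\sum_mg_me^{-im\xi}\quad(t<0).$$
We shall show that these series converge, that $\Phi$ extends holomorphically to the strip $|\sigma|<\pi/2$, and that
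$$|\Phi(\xi)|\le C(\cos\sigma)^{-3}\qquad(|t|\le1). \tag{A.1}$$

Put $\lambda=\theta+2n$ and
$$\tilde f_m=2f_m\sin\frac{\pi(\theta+m)}2,\qquad \tilde g_m=2g_m\sin\frac{\pi(\theta-m)}2 .$$
For $m>|\lambda|$, the $m$th term of (2) is
$$(-)^n\Big[\frac{\tilde f_m}{\lambda+m}-\frac{\tilde g_m}{\lambda-m}\Big].$$
By hypothesis it is $O(e^{m\epsilon})$ for every $\epsilon>0$. Two values of $\lambda$ give a linear system for $\tilde f_m,\tilde g_m$ whose determinant has exact order $m^{-3}$. So $\tilde f_m$ and $\tilde g_m$ are also $O(e^{m\epsilon})$. The series
$$I_n(t)=(-)^n\sum_mS(\lambda+m)f_me^{-mt}\quad(t>0),\qquad I_n(t)=(-)^n\sum_mS(\lambda-m)g_me^{mt}\quad(t<0)$$
therefore converge.

The combination $I_n'-\lambda I_n$ equals $-\sum\tilde f_me^{-mt}$ for $t>0$ and $-\sum\tilde g_me^{mt}$ for $t<0$. It does not depend on $n$. Hence $d_n=I_n-I_0$ satisfies
$$d_n'=\lambda d_n+2nI_0\qquad(t\ne0). \tag{A.2}$$

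For any function $y$ write $y^\pm(t)=y(t)\pm y(-t)$, $t>0$. Equation (2) says that $I_n^-(t)\to0$ as $t\to0$. From (A.2),
$$(d_n^+)'=\lambda d_n^-+2nI_0^-,\qquad (d_n^-)'=\lambda d_n^++2nI_0^+ .$$
The first right-hand side is bounded near $0$, so $d_n^+$ has a limit. Since $d_n^-\to0$, the function $d_n$ extends continuously through $t=0$. The second equation, for $n=1$, then shows that $I_0^+$ has a convergent improper integral at $0$. So does $I_0^-$, which is bounded. Thus $G(t)=\int_0^tI_0$ is defined and continuous on $\mathbb R$.

The function $y_n=d_n-2nG$ is continuous and obeys
$$y_n'=\lambda y_n+2n\lambda G \tag{A.3}$$
for $t\neq0$. The right-hand side is continuous, so this holds at $t=0$ as well.

Fix $\tau>0$. Integrate (A.3) from $\tau$ if $\lambda>0$, and from $-\tau$ if $\lambda<0$. On $[-\tau,\tau]$ this gives
$$|y_n(t)|\le|y_n(\pm\tau)|+2|n|\sup|G| .$$
For $\lambda>M$ the series $I_n(\tau)$ has no term with $\lambda+m=0$. It involves only the $\tilde f_m$ and is bounded in $n$. The same holds for $I_n(-\tau)$ when $\lambda<-M$. Consequently
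$$\sup_{|t|\le\tau}|d_n(t)|\le C_\tau(1+|n|). \tag{A.4}$$

The bounds on $\tilde f_m,\tilde g_m$ control $f_m,g_m$ unless $\theta+m$ is an even integer. In that case take $\lambda=-m$. Then $I_n(\tau)$ is $\pm\pi f_me^{-m\tau}$ plus a quantity bounded in $m$, and (A.4) gives $f_m=O(me^{m\tau})$. Taking $\lambda=m$ at $-\tau$ gives the same for $g_m$. As $\tau$ is arbitrary, both series for $\Phi$ converge, and
$$\int_{-\pi/2}^{\pi/2}d\sigma\,e^{i\lambda\sigma}\Phi(\sigma+it)=(-)^nI_n(t)\qquad(t\ne0).$$

Consider the distribution
$$\Psi(\sigma,t)=\frac1\pi\sum_n(-)^nd_n(t)e^{-i\lambda\sigma}.$$
By (A.4), on $|t|<\tau$ it is a bounded function plus the third $\sigma$-derivative of a bounded function. The distribution $\sum_n(-)^ne^{-2in\sigma}$ vanishes on $|\sigma|<\pi/2$. Therefore $\Psi=\Phi$ in the strip for $t\ne0$. For the same reason, (A.3) gives
$$(\partial_t-i\partial_\sigma)\Psi=\frac1\pi G'(t)\,e^{-i\theta\sigma}\sum_n2n(-)^ne^{-2in\sigma}=0$$
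in the whole open strip.

By Weyl's lemma $\Psi$ is holomorphic there, and it is the required extension. Its value at a point equals its average against a smooth radial weight of radius comparable to $\cos\sigma$. Moving the three derivatives onto that weight gives (A.1).

<u>Rationality</u>. Identify the upper half of the $j$th strip with part of string $j$ by $z_j=e^{i\xi}$. Identify the lower half with part of string $j-1$ by $z_{j-1}=-e^{-i\xi}$. On both halves (3) becomes
$$w=\omega_j\,s^{2/N},\qquad s=\tan\Big(\frac\pi4-\frac\xi2\Big),\qquad \omega_j=e^{i\pi(1-2j)/N}.$$
On both halves the series in Theorem 1(b) become $\Phi_j(\xi)(i\,d\xi)^h$.

The $N$ discs and $N$ strips cover $0<|w|<\infty$. So these series define one differential $R(w)(dw/w)^h$ there, with poles only at the punctures, and
$$\Phi_j(\xi)=\Big(\frac{2i}{N\cos\xi}\Big)^hR(w). \tag{A.5}$$

It remains to exclude essential singularities. Near $w=0$, (A.1) gives $|R|\le C(\cos\sigma)^{-p}$ with $p=3+|h|$. Since $w^N=-s^2$, on a small circle $|w|=r\le r_0$ we have
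$$|w^N-r^N|=2|s|\,{\rm Re}\,s\le2\cos\sigma .$$
Hence $(w^N-r^N)^p(w^N-r_0^N)^pR$ is bounded on $|w|=r$ and on $|w|=r_0$, uniformly in $r$. The maximum principle, applied at $|w|=2r$, gives $R=O(|w|^{-Np})$. The point $\infty$ is treated in the same way. Thus $R$ is rational.

## Appendix B

<u>Behaviour at the Midpoint</u>. Let $R\neq0$ be rational, with poles only at $0$, $\infty$ and the punctures, and define $\Phi_j$ by (A.5). Equation (2) says that
$$\Delta_y(\epsilon)=\int_{-\pi/2}^{\pi/2}d\sigma\,y(\sigma)\big[\Phi_j(\sigma+i\epsilon)-\Phi_j(\sigma-i\epsilon)\big]\longrightarrow0$$
for all $j$ and every finite combination $y$ of the $e^{i\lambda\sigma}$.

Let $k$ be the least index with $(A_k,B_k)\ne(0,0)$, and put $\nu=2k/N-h$. Then $k\ge\kappa$ is equivalent to $\nu\ge-1$. Near $\xi=\pm\pi/2$,
$$\Phi_j=\big(C_\pm+o(1)\big)\Big(\frac\pi2\mp\xi\Big)^\nu,\qquad \Phi_j'=O\Big(\Big|\frac\pi2\mp\xi\Big|^{\nu-1}\Big),$$
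where
$$C_+=C_0\,\omega_j^kA_k,\qquad C_-=C_0\,\omega_j^{-k}B_k,\qquad C_0=(2i/N)^h2^{-2k/N}.$$

Suppose $\nu\le-1$. Choose an integer $l\ge0$ with $\mu=-\nu-l-1\ge0$, and take $y=e^{i\theta\sigma}(1+e^{2i\sigma})^l$. The part of $\Delta_y$ away from the ends is $O(\epsilon)$. Near the ends substitute $\sigma=\pm(\pi/2-\epsilon x)$. After multiplication by $\epsilon^\mu$, the integrand is dominated by a multiple of $x^l\min(1,x^{\nu-1})$, which is integrable. Hence
$$\lim_{\epsilon\to0}\epsilon^\mu\Delta_y(\epsilon)=(2i)^lK\Big[e^{i\pi\theta/2}C_+-(-)^le^{-i\pi\theta/2}C_-\Big], \tag{B.1}$$
where
$$K=\int_0^\infty dx\,x^l\big[(x-i)^\nu-(x+i)^\nu\big]=2i\sin\frac{\pi\mu}2\;\frac{l!\,\Gamma(\mu)}{\Gamma(l+1+\mu)} .$$
For $\mu>0$ this is Euler's beta integral. For $\mu=0$, continuity in $\nu$ gives $K=i\pi$. So $K\neq0$ unless $\mu$ is a positive even integer.

If (2) holds and $K\ne0$, then (B.1) gives
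$$B_k=(-)^le^{i\pi\theta}\omega_j^{2k}A_k\qquad\text{for all }j. \tag{B.2}$$
There are three cases.

- If $\nu<-1$ is not an integer, take $l=0$. Since $\omega_{j+1}^{2k}/\omega_j^{2k}=e^{-2\pi i\nu}\ne1$, (B.2) forces $A_k=B_k=0$, a contradiction.
- If $\nu\le-2$ is an integer, take $\mu=0$ and $\mu=1$. The two values of $l$ have opposite parity, so again $A_k=B_k=0$.
- If $\nu=-1$, then $k=\kappa$ and $\omega_j^{2\kappa}=(-)^{h-1}$. With $l=0$, (B.2) is $B_\kappa=\gamma A_\kappa$.

Together with Appendix A, this proves that (a) implies (b).

<u>The Converse and Convergence</u>. Assume (b), so that $\nu\ge-1$. If $\nu>-1$, then $|\Phi_j(\sigma\pm i\epsilon)|\le C(\cos\sigma)^{\min(\nu,0)}$, and $\Delta_y\to0$ by dominated convergence. If $\nu=-1$, use (B.1) with $l=\mu=0$ and with $\theta$ replaced by any $\lambda\in\theta+2\mathbb Z$. The bracket vanishes because $B_\kappa=\gamma A_\kappa$. This proves (a).

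By (3), the function $\sum_mf_{j,m}z^m$ continues to the plane cut along $\pm i[1,\infty)$, with at most a pole at $0$. It is $O(|z\mp i|^\nu)$ at the two branch points. The transfer theorem of [15] states that under these conditions the coefficients are $O(m^{-1-\nu})$. This is the bound in Theorem 1.

The terms of (2) are therefore $O(m^{-2-\nu})$. For $\nu>-1$ the series converges absolutely. For $\nu=-1$ it converges by Littlewood's theorem that an Abel summable series with terms $O(1/m)$ is convergent [16]. This completes the proof of Theorem 1.
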